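\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof} }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTc}{\mathcal{P}_{T^\perp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fl}[1]{\|#1\|_{\flat}}

\title{Low Rank Quantum Tomography from Few Pauli Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

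\begin{document}
\maketitle

\begin{abstract}
This paper bounds the number of random Pauli measurement settings needed to reconstruct an $n$-qubit state of rank $r$. Each setting returns $2^n$ probabilities, but the compressed sensing guarantees use only one number per setting and so ask for more than $r2^n$ settings. I show that $r\,\mathrm{poly}(n)$ settings suffice for almost all states of rank $r\le 2^{cn}$, which is optimal up to the polynomial factor. For an arbitrary state, $O(rn^2\,1.71^n)$ settings suffice, and a constant multiple of $r\,1.5^n$ can be necessary. The state is recovered exactly by a semidefinite feasibility problem. The proofs build a dual certificate from independent batches of settings, following the golfing argument for matrix completion.
\end{abstract}

\section{Introduction}

Quantum state tomography asks for the density matrix of $n$ qubits, a positive semidefinite matrix of trace one and dimension $d=2^n$. The standard laboratory measurement is a \emph{Pauli setting} $b\in\{\mathsf X,\mathsf Y,\mathsf Z\}^n$. The $i$th qubit is measured in the eigenbasis of the Pauli matrix $b_i$, and repeating the experiment reveals the probabilities of all $d$ outcomes. A general state requires all $3^n$ settings.

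The states prepared in experiments usually have small rank $r$. Gross, Liu, Flammia, Becker and Eisert showed that such a state is determined by the expectations of $O(rd\log^2d)$ random Pauli observables~\cite{GLFBE,Gross}, and Liu gave a version that is uniform over states~\cite{Liu}; see~\cite{QWZ} for a recent review. A random setting yields a uniformly random observable if each letter is replaced by the identity with probability $1/4$. Hence $O(rd\log^2 d)$ random settings suffice. This argument discards almost all of the data. Sharper logarithms, like those now known for matrix completion~\cite{Hariri}, cannot repair it, since one number per setting will always require about $rd$ settings.

Practice suggests that far fewer are needed. Riofr\'io \emph{et al.} reconstructed seven-qubit states from $127$ of the $2187$ settings~\cite{Riofrio}. Acharya, Kypraios and Gu\c t\u a found in simulations that the number of random settings can be cut drastically with little loss~\cite{AKG}. They proved a Fisher information bound with $O(r\log d)$ Haar random bases for certain states, and left the Pauli case as a conjecture. This paper answers the underlying reconstruction question for typical states, up to a factor polylogarithmic in $d$.

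One definition is needed. Let $\cM_b(\rho)$ be the diagonal part of $\rho$ in the product basis of the setting $b$. This is the data that $b$ returns.

\begin{definition}
The settings $b_1,\dots,b_m$ \emph{determine} a subspace $S\subset\mathbb C^d$ if every state $\rho$ supported in $S$ is the only solution of
\begin{equation}\label{eq:sdp}
\text{find}\quad X\succeq0\quad\text{such that}\quad \cM_{b_j}(X)=\cM_{b_j}(\rho),\qquad j=1,\dots,m.
\end{equation}
\end{definition}
The program uses no knowledge of $S$ or of the rank. The main result is as follows.

\begin{theorem}\label{thm:main}
There are numerical constants $c,C>0$ with the following property. Let $r\le2^{cn}$, and let $S$ be a Haar random subspace of dimension $r$. Draw $m$ settings uniformly, independently of each other and of $S$. If
\[
m\ \ge\ C\,r\,n^{C},
\]
then they determine $S$ with probability at least $1-n^{-10}$.
\end{theorem}

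The second result makes no assumption on the subspace. Put $\lambda=1+1/\sqrt2<1.71$.

\begin{theorem}\label{thm:worst}
Let $S$ be any subspace of dimension $r$. If $m\ge C\,r\,n^2\lambda^n$, then $m$ independent uniform settings determine $S$ with probability at least $1-2^{-n}$.
\end{theorem}

Theorem~\ref{thm:main} replaces the factor $d$ in the earlier bound by a power of $\log d$. Theorem~\ref{thm:worst} replaces it by $d^{0.772}$. Neither restricts the eigenvalues of $\rho$. To my knowledge, they are the first guarantees of exact recovery from fewer than $rd$ independent Pauli settings. Earlier results with few measurement bases concern different measurements. Some use entangled random bases~\cite{Voroninski}. Others reconstruct or certify generic pure states with hand-picked settings~\cite{VD,HPS}; for instance, the test of~\cite{HPS} combines settings that agree on all but one qubit, and polynomially many random settings contain no such pair.

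Only the power of $n$ can be improved in Theorem~\ref{thm:main}. The states of rank $r$ form a manifold of dimension $2rd-r^2-1\ge r(d-1)$, and a setting returns $d-1$ free numbers. With fewer than $r$ settings, almost every such state therefore shares its data with a curve of others. The randomness of $S$ cannot be dropped either. Proposition~\ref{prop:lower} shows that some states need order $r(3/2)^n$ settings.

The proofs use the golfing scheme of Gross \emph{et al.}~\cite{GLFBE,Gross}, in the form Recht gave it for matrix completion~\cite{Recht}. One samples with replacement and splits the sample into independent batches. Each batch corrects the error left by its predecessors, and a noncommutative Bernstein inequality shows that the error shrinks geometrically. Two obstacles arise for settings. First, an average setting is far from an isometry, because it favors observables of low weight. I remove this bias with a filter and an explicit preconditioner. Second, a setting is a block of $d$ dependent measurements, so scalar concentration does not keep the residual spread out. I get this instead from symmetry: the residual is a polynomial in the projection onto $S$, and it commutes with the action of the Pauli group. Section~\ref{sec:swr} develops these tools, and Sections~\ref{sec:main} and~\ref{sec:worst} prove the theorems.

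\section{Preliminaries and notation}

The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. Calligraphic letters denote linear maps on matrices, and their norms are induced by $\|\cdot\|_F$. The letter $C$ denotes numerical constants that may change from line to line.

A \emph{string} $P$ is a tensor product of $n$ matrices from $\{I,\mathsf X,\mathsf Y,\mathsf Z\}$. Its weight $|P|$ counts the factors other than $I$. Put $\cC_P(H)=PHP$, and let $\chi(P,Q)$ be $1$ if $P$ and $Q$ commute and $-1$ otherwise. Write $Q\prec b$ if every nonidentity factor of $Q$ agrees with $b$. For a uniform setting this has probability $3^{-|Q|}$. Write $s\in b$ if $s$ is one of the $d$ basis vectors of $b$. Then
\[
\cM_b(H)=\sum_{s\in b}(s^*Hs)\,ss^*=\frac1d\sum_{Q\prec b}\tr(QH)\,Q .
\]
Let $\cA_b$ be the space of Hermitian matrices diagonal in this basis, and let $\cA=\cA_{b_1}+\dots+\cA_{b_m}$. Testing on strings gives
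\begin{equation}\label{eq:dual}
\tr(QH)\,Q=\frac1d\sum_P\chi(P,Q)\,PHP .
\end{equation}
Summing this site by site yields $d\,\E_b\cM_b=\sum_P3^{-|P|}\cC_P$.

The role of the entrywise norm in matrix completion is played by
\[
\fl A=\sqrt d\,\max_{b}\max_{s\in b}\|As\| .
\]
The maximum runs over $6^n$ vectors. Since $d\,\cM_b(A^*A)\preceq\fl A^2I$ for every $b$,
\begin{equation}\label{eq:flat}
\sum_P3^{-|P|}PA^*AP\preceq\fl A^2\,I .
\end{equation}

Let $U$ be a $d\times r$ matrix whose columns $u_1,\dots,u_r$ are an orthonormal basis of $S$. Put $\Pi=UU^*$ and $\Pi^\perp=I-\Pi$. Let $T$ be the space of Hermitian $H$ with $\Pi^\perp H\Pi^\perp=0$. The orthogonal projections onto $T$ and its complement are
\[
\PT(H)=\Pi H+H\Pi-\Pi H\Pi,\qquad \PTc(H)=\Pi^\perp H\Pi^\perp .
\]
Every $H\in T$ has rank at most $2r$ and equals $\Pi H+\Pi^\perp H\Pi$. Therefore $|s^*Hs|\le\|\Pi s\|(\|Hs\|+\|H\Pi^\perp s\|)$, and
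\begin{equation}\label{eq:coh}
d\,\|\cM_b(H)\|_F^2\le4\fl\Pi^2\|H\|_F^2\qquad(H\in T).
\end{equation}

Both theorems rest on the usual inexact certificate, here in its form for feasibility problems~\cite{DH}.

\begin{lemma}\label{lem:cert}
Suppose that
\begin{enumerate}
\item[(i)] $\|\PT G\|_F\le4d\,\|\PTc G\|_*$ for every Hermitian $G$ orthogonal to $\cA$;
\item[(ii)] some $Y\in\cA$ has $\|\PT Y-\Pi\|_F\le1/(16d)$ and $\|\PTc Y\|\le2/3$.
\end{enumerate}
Then the settings determine $S$.
\end{lemma}
\begin{proof}
Let $X$ solve~\eqref{eq:sdp} and put $G=X-\rho$. Then $G$ is orthogonal to $\cA$, which contains $I-Y$. Also $\PTc G=\PTc X\succeq0$. Hence
\[
0=\langle\Pi-\PT Y,\PT G\rangle+\langle\Pi^\perp-\PTc Y,\PTc G\rangle\ge\left(-\tfrac14+\tfrac13\right)\|\PTc G\|_* .
\]
So $\PTc G=0$, and (i) gives $G=0$.
\end{proof}

\section{Sampling Settings with Replacement}\label{sec:swr}

Adding settings can only shrink the feasible set of~\eqref{eq:sdp}. It is therefore enough to analyze the smallest admissible $m$. As in~\cite[Proposition 3.1]{Recht}, the results also pass to sampling without replacement. I use the following known inequalities.

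\begin{theorem}[Noncommutative Bernstein inequality~\cite{Recht}]\label{thm:bern}
Let $X_1,\dots,X_q$ be independent centered Hermitian matrices of dimension $D$, with $\|X_j\|\le M$ and $\|\E X_j^2\|\le v$. Then
\[
\mathbb P\Big[\Big\|\frac1q\sum_jX_j\Big\|>\tau\Big]\le2D\exp\Big(\frac{-q\tau^2}{2v+2M\tau/3}\Big).
\]
\end{theorem}

\begin{theorem}[Noncommutative Khintchine inequalities~\cite{HP,Pisier}]\label{thm:nck}
For fixed Hermitian $d\times d$ matrices $A_j$ and independent random signs $\epsilon_j$,
\[
\E\Big\|\sum_j\epsilon_jA_j\Big\|\le C\sqrt n\,\Big\|\sum_jA_j^2\Big\|^{1/2}.
\]
For fixed $d\times d$ matrices $(A_{ij})_{i,j\le d}$, independent standard complex Gaussian vectors $x,y$, and $p\ge n$, the $L^p$ norm of $\|\sum\bar x_iy_jA_{ij}\|$ is at most $Cp$ times the largest of
\[
\Big\|\sum A_{ij}A_{ij}^*\Big\|^{1/2},\qquad\Big\|\sum A_{ij}^*A_{ij}\Big\|^{1/2},\qquad\|(A_{ij})_{i,j}\|,\qquad\|(A_{ji})_{i,j}\|.
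\]
The last two are norms of block matrices.
\end{theorem}

In the rest of this section and in the next, $S$ is Haar random, $r\le2^{cn}$ with $c=10^{-6}$, and $n$ exceeds a numerical constant. Bounded $n$ needs no argument: if $C$ is large, every setting appears with the required probability.

Most strings $Q\prec b$ have weight near $n/2$. The few of much lower weight are seen by many settings and would dominate an average. To suppress them, let $\theta(w)$ be proportional to $\exp(-(w-n/2)^2/(4n))$, normalized so that $2^{-n}\sum_w\binom nw\theta(w)=1$. Define
\[
\cR_b(H)=\sum_{Q\prec b}\theta(|Q|)\tr(QH)\,Q,\qquad\cL=\E_b\cR_b .
\]
The map $\cR_b$ sends Hermitian matrices into $\cA_b$ and commutes with every $\cC_P$. The next lemma is a direct calculation, given in the Appendix.

\begin{lemma}\label{lem:kernel}
We have $0\preceq\cR_b\preceq\frac{16}{15}d\,\cM_b$. Moreover $\cL=\sum_Pc_P\cC_P$ with real coefficients satisfying
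\[
c_I=1,\qquad|c_P|\le1.35\cdot3^{-|P|}e^{-|P|^2/(7n)} .
\]
In particular, $|c_P|\le0.45$ for $P\ne I$.
\end{lemma}

Call a string \emph{light} if $|P|\le n/100$ and \emph{heavy} otherwise. Split $\cL=\cL_0+\cL_1$ into its light and heavy terms. The number $N$ of light strings is at most $2^{n/10}$. Fix the parameters
\[
\varepsilon=2e^{-n/70000},\qquad\mu=C_0(r+n^3),\qquad\delta=\sqrt{\mu/d},\qquad\eta=n^{-100},\qquad q=rn^{207},
\]
where $C_0$ is a large numerical constant. Heavy strings satisfy $|c_P|\le\varepsilon3^{-|P|}$. A quantity is \emph{negligible} if it is exponentially small in $n$. The quantities $\varepsilon\mu^3$, $N^2\mu^3/\sqrt d$ and $N\sqrt\delta$ are negligible.

For any $A$ and $B$, the operator Cauchy--Schwarz inequality and~\eqref{eq:flat} give
\begin{equation}\label{eq:heavy}
\|\cL_1(A^*B)\|\le\varepsilon\fl A\fl B .
\end{equation}
Also, \eqref{eq:coh} and Lemma~\ref{lem:kernel} give
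\begin{equation}\label{eq:Rb}
\|\PT\cR_b\PT\|\le5\fl\Pi^2,\qquad\cR_b^2\preceq2d\,\cR_b .
\end{equation}

\begin{lemma}\label{lem:typical}
With probability at least $1-e^{-n^3}$,
\[
\fl\Pi^2\le\mu,\qquad\|U^*PU\|\le\delta\ \text{ for all }P\ne I,\qquad\|\PT\cL_1\PT\|\le C\varepsilon\mu^2 .
\]
\end{lemma}
\begin{proof}
The number $\|\Pi s\|$ is distributed as the length of $r$ coordinates of a uniform unit vector. For a fixed unit $y\in\mathbb C^r$, the vector $\psi=Uy$ is uniform on the sphere, and $\psi^*P\psi$ is a centered $2$-Lipschitz function of it. The first two claims follow from concentration on the sphere. The union bound runs over the $6^n$ vectors $s$, the $4^n$ strings, and a $1/4$-net of at most $9^{2r}$ vectors $y$.

For the third claim, take $H\in T$ with $\|H\|_F=1$. Write $H=\Phi U^*+U\Psi^*$, where $\Phi=HU$ and $\Psi=\Pi^\perp HU$ have Frobenius norm at most one. Then
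\[
\tr(HPHP)=\tr\big((U^*P\Phi)^2\big)+\tr\big((\Psi^*PU)^2\big)+2\tr(\Psi^*P\Phi\,U^*PU).
\]
Multiply by $c_P$ and sum over heavy $P$. By~\eqref{eq:flat}, the first term contributes at most $\varepsilon\sum_P3^{-|P|}\|U^*P\Phi\|_F^2\le\varepsilon\mu$, and so does the second. The third contributes at most $2r\max_{j,k}\|X(u_k,u_j)\|$, where
\[
X(u,v)=\sum_{P\text{ heavy}}c_P\,(u^*Pv)\,P .
\]
By polarization, it suffices to bound $X(\psi,\psi)$ for at most $4r^2$ vectors $\psi$, each uniform on the sphere.

Let $g,g'$ be independent complex Gaussian vectors of covariance $I/d$. Put $x=(g+g')/\sqrt2$ and $y=(g-g')/\sqrt2$, which have the same joint law. We have
\[
\E X(g',g')=0,\qquad X(g,g)-X(g',g')=X(x,y)+X(y,x).
\]
Apply Jensen's inequality, first in $\|g\|^2$ and then in $g'$. It bounds the $L^p$ norm of $\|X(\psi,\psi)\|$ by twice that of $\|X(x,y)\|$.

Now use Theorem~\ref{thm:nck} with $A_{ij}=d^{-1}\sum c_PP_{ij}P$, the sum running over heavy $P$. The first two quantities there equal $(\sum c_P^2/d)^{1/2}\le\varepsilon$. The block matrices are $d^{-1}\sum c_PP\otimes P$ and $d^{-1}\sum c_PP^{\mathsf T}\otimes P$. Their norms are at most $d^{-1}\sum|c_P|\le\varepsilon$. Taking $p=2n^3$ shows that $\|X(\psi,\psi)\|\le Cn^3\varepsilon$ except with probability $e^{-2n^3}$. A union bound completes the proof.
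\end{proof}

The light terms of $\cL$ are not small on $T$, but they can be inverted explicitly. For light $P\ne I$, set
\[
\cS_P=\PT\cC_P\PT,\qquad\cK_P=\frac{c_P^2\cS_P^2-c_P\cS_P}{1-c_P^2},\qquad\cK=\PT+\sum_{P\ne I\text{ light}}\cK_P .
\]
What matters later is that $\cK$ is a polynomial of degree at most $8$ in the entries of $\Pi$.

\begin{theorem}\label{thm:iso}
Let $\cR$ be the average of $\cR_b$ over $q$ independent uniform settings. With probability at least $1-2e^{-n^3}$, the conclusions of Lemma~\ref{lem:typical} hold and
\[
\|\cK\|\le2,\qquad\|\PT\cL\PT\|\le2,\qquad\|\PT-\PT\cR\cK\|\le\eta .
\]
\end{theorem}
\begin{proof}
Fix $\Pi$ as in Lemma~\ref{lem:typical}. The projections $\Pi_P=P\Pi P$ satisfy $\|\Pi_P\Pi_Q\|\le\delta$ for $P\ne Q$. Put $\cP^P=\cC_P\PT\cC_P$, so that $\cP^P(H)=\Pi_PH+H\Pi_P-\Pi_PH\Pi_P$. Below, products of strings are taken up to phase.

For distinct $P,Q\ne I$ we have $\cS_P\cS_Q=\cP^I\cP^P\cP^{PQ}\cC_{PQ}$. The triple product expands into $27$ terms. Each has two different projections multiplied on the same side of $H$, so $\|\cS_P\cS_Q\|\le27\delta$. Next,
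\[
\cS_P=\cP^I\cP^P\cC_P,\qquad\cS_P^3=\cP^I\cP^P\cP^I\cP^P\cC_P .
\]
The commutator of $\cP^I$ and $\cP^P$ has norm at most $2\|\Pi\Pi_P-\Pi_P\Pi\|\le4\delta$. Hence $\|\cS_P^3-\cS_P\|\le4\delta$.

The Cotlar--Stein lemma states that $\|\sum_jA_j\|\le\max_j\sum_k\|A_jA_k\|^{1/2}$ for self-adjoint $A_j$. Here $\|c_P\cS_P\|\le0.45$, $\|\cK_P\|\le0.82$, and $N\sqrt\delta$ is negligible. Together with Lemma~\ref{lem:typical}, this gives the first two bounds. A direct expansion gives
\[
(\PT+c_P\cS_P)(\PT+\cK_P)=\PT+\frac{c_P^3}{1-c_P^2}(\cS_P^3-\cS_P).
\]
It follows that $\|\PT-\PT\cL\cK\|\le CN^2\delta+C\varepsilon\mu^2$, which is negligible.

Finally, the maps $\PT\cR_b\PT$ are positive semidefinite. They have norm at most $5\mu$ by~\eqref{eq:Rb}, and their mean has norm at most $2$. Theorem~\ref{thm:bern} with $M=5\mu$ and $v=10\mu$ gives $\|\PT(\cR-\cL)\PT\|\le\eta/4$, except with probability $2d^2\exp(-q\eta^2/(C\mu))\le e^{-n^3}$. The third bound follows.
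\end{proof}

The last tool converts Frobenius bounds into bounds on $\fl\cdot$. Realize $U$ as the first $r$ columns of a Haar element of $SU(d)$, and give this group the Frobenius metric. Its Ricci curvature is $d/2$, so the Bakry--\'Emery theorem applies~\cite{AGZ,BGL}. For smooth real $f$ it gives
\begin{equation}\label{eq:BE}
\operatorname{Var}f\le\frac2d\,\E\|\operatorname{grad}f\|^2,\qquad\|e^{\tau\Delta}f\|_{L^p}\le\|f\|_{L^2}\quad\text{if }e^{d\tau}\ge p-1 .
\end{equation}

\begin{lemma}\label{lem:flat}
Let $F(\Pi)$ be a $d\times d$ matrix whose entries are polynomials of degree at most $k\le d/2$ in the entries of $\Pi$. Suppose that $F(Q\Pi Q)=QF(\Pi)Q$ for every string $Q$. Then
\[
\big(\E\fl F^n\big)^{1/n}\le6\,n^{4k}\big(\E\|F\|_F^2\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The entries of $F$ have degree at most $2k$ in the entries of the group element and their conjugates. On such polynomials the eigenvalues of $-\Delta$ are at most $2kd+4k^2\le4kd$; see the Appendix. Apply~\eqref{eq:BE} to $e^{-\tau\Delta}f$. This gives $\|f\|_{L^n}\le n^{4k}\|f\|_{L^2}$ for every real polynomial $f$ of that degree. By Minkowski's inequality, the same comparison holds for $\|Fs\|$.

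The matrix $\E F^*F$ commutes with every string, so it is a multiple of the identity. Hence $\E\|Fs\|^2=\E\|F\|_F^2/d$ for every unit vector $s$. A maximum over $6^n$ vectors costs a factor $6$ in $L^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Split $nq$ of the settings into $n$ batches of size $q$, and let $\cR_t$ be the average of $\cR_b$ over batch $t$. Starting from $W_0=\Pi$, define
\[
Z_t=\cK W_{t-1},\qquad W_t=W_{t-1}-\PT\cR_tZ_t,\qquad Y=\sum_{t=1}^n\cR_tZ_t .
\]
Then $Y\in\cA$ and $W_n=\Pi-\PT Y$. Moreover $W_t=\cB_tW_{t-1}$, where $\cB_t=\PT-\PT\cR_t\cK$. Given $\Pi$, the matrix $Z_t$ is independent of batch $t$.

Let $\mathcal E$ be the event that Theorem~\ref{thm:iso} holds for every batch. It fails with probability at most $2ne^{-n^3}$. On $\mathcal E$,
\[
\|W_n\|_F\le\sqrt r\,\eta^n\le1/(16d).
\]
The bounds $\|\cB_1\|\le\eta$ and $\|\cK\|\le2$ also imply $\PT\cR_1\PT\succeq\frac14\PT$. If $G$ is orthogonal to $\cA$, then $\cR_1^{1/2}G=0$. Therefore
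\[
\tfrac14\|\PT G\|_F^2\le\|\cR_1^{1/2}\PT G\|_F^2=\|\cR_1^{1/2}\PTc G\|_F^2\le2d\,\|\PTc G\|_F^2 .
\]
This gives condition (i) of Lemma~\ref{lem:cert}. It remains to bound $\|\PTc Y\|$, for which I use the decomposition
\begin{equation}\label{eq:split}
Y=\sum_{t=1}^n\big[(\cR_t-\cL)Z_t+\cL_1Z_t+\cL_0Z_t\big].
\end{equation}

\paragraph{Moments of the residuals.}
For a nonnegative random variable $\xi$, write $\xi\lesssim a$ if for each fixed $p$ we have $\|\xi\|_{L^p}\le C_pa$ for all large $n$, uniformly in $r$ and $t$. The expectation is over both $S$ and the settings. Such bounds may be added and, by H\"older's inequality, multiplied a bounded number of times. Only finitely many values of $p$ will be used.

Let $\widehat U$ be the matrix formed by placing the blocks $PU$, for light $P$, side by side. On $\mathcal E$ we have $\|\widehat U\|^2\le1+N\delta$. Each of the five quantities $\fl\Pi^2$, $\|\cK\|$, $\|\PT\cL\PT\|$, $\|\widehat U\|$, $\|\cB_t\|$ is always at most $d^3$. Since $d^{3n}e^{-n^3/p}$ is far smaller than $\eta^n$, the complement of $\mathcal E$ does not affect the moments. Thus
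\[
\fl\Pi^2\lesssim\mu,\qquad\|\cK\|,\ \|\PT\cL\PT\|,\ \|\widehat U\|\lesssim1,\qquad\prod_{u<j\le t}\|\cB_j\|\lesssim\eta^{t-u}.
\]
In particular, both $\|W_{t-1}\|_F$ and $\|Z_t\|_F$ are $\lesssim\sqrt r\,\eta^{t-1}$.

For fixed settings, $Z_t$ and $\cR_bZ_t$ satisfy the hypotheses of Lemma~\ref{lem:flat} with $k=10t$. Indeed, $\cK$ and $\PT$ have degrees at most $8$ and $2$, and all the maps $\cR_b$ and $\cC_P$ commute with $\cC_Q$. Put
\[
\gamma_t=n^{40t}\eta^{t-1}=n^{40-60(t-1)} .
\]
The matrix $\cR_bZ_t$ is diagonal in the basis of $b$, so $\|\cR_bZ_t\|\le\fl{\cR_bZ_t}/\sqrt d$. Also $\|\cR_bZ_t\|_F^2\le10d\fl\Pi^2\|Z_t\|_F^2$ by~\eqref{eq:Rb}. Applying Lemma~\ref{lem:flat} conditionally on the settings gives
\begin{equation}\label{eq:Zflat}
\fl{Z_t}\lesssim\sqrt r\,\gamma_t,\qquad\|\cR_tZ_t\|\lesssim\sqrt{\mu r}\,\gamma_t .
\end{equation}

\paragraph{The fluctuations.}
Let $b$ be a setting of batch $t$. By Lemma~\ref{lem:flat}, \eqref{eq:Rb}, and the independence of $b$ and $Z_t$,
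\[
\E\|\cR_bZ_t\|^2\le\frac{36\,n^{80t}}d\,\E\|\cR_bZ_t\|_F^2\le72\,n^{80t}\,\E\langle Z_t,\cL Z_t\rangle\le Cr\gamma_t^2 .
\]
Condition on $\Pi$ and the earlier batches, symmetrize, and use the first part of Theorem~\ref{thm:nck}. The result is
\begin{equation}\label{eq:fluct}
\E\|(\cR_t-\cL)Z_t\|\le C\sqrt{nr/q}\;\gamma_t .
\end{equation}

\paragraph{The heavy strings.}
We have $Z_t=\Pi Z_t+Z_t\Pi-\Pi Z_t\Pi$ and $\fl{Z_t\Pi}\le\|Z_t\|\fl\Pi$. So~\eqref{eq:heavy} and~\eqref{eq:Zflat} give
\begin{equation}\label{eq:L1}
\|\cL_1Z_t\|\le\varepsilon\big(2\fl\Pi\fl{Z_t}+\fl\Pi^2\|Z_t\|\big)\lesssim\varepsilon\mu^{3/2}\gamma_t .
\end{equation}

\paragraph{The light strings in the first round.}
Work on $\mathcal E$. For $P\ne I$ we have $\|\cS_P\Pi\|_F\le\|\PT\Pi_P\|_F\le3\delta\sqrt r$. Hence $\|Z_1-\Pi\|_F\le3N\delta\sqrt r$. Since $\PTc\Pi=0$,
\begin{equation}\label{eq:first}
\|\PTc\cL_0Z_1\|\le\Big\|\sum_{P\ne I\text{ light}}c_P\Pi_P\Big\|+3N^2\delta\sqrt r\le0.45\|\widehat U\|^2+3N^2\delta\sqrt r\le\frac12 .
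\end{equation}

\paragraph{The light strings in later rounds.}
Fix $t\ge2$. Put $\Phi=Z_tU$, and let $\widehat\Phi$ consist of the blocks $P\Phi$ for light $P$. We have $Z_t=U\Phi^*+\Phi U^*-U(U^*\Phi)U^*$ and $|c_P|\le1$. Therefore
\begin{equation}\label{eq:L0}
\|\cL_0Z_t\|\le\big(2\|\widehat U\|+\|\widehat U\|^2\big)\|\widehat\Phi\| .
\end{equation}
I will show that the Gram matrix $\Gamma=\widehat\Phi^*\widehat\Phi$ is close to a multiple of the identity. Its blocks are $\Phi^*PP'\Phi$. Let $\E_U$ denote expectation with the settings fixed.

If $P\ne P'$, choose a string $Q$ that anticommutes with $PP'$. Replacing $U$ by $QU$ replaces $\Phi$ by $Q\Phi$ and negates the block, so its mean is zero. Replacing $U$ by $UO$, for an $r\times r$ unitary $O$, conjugates the diagonal blocks by $O$. Their mean is therefore scalar. Thus
\begin{equation}\label{eq:mean}
\E_U\Gamma=r^{-1}\,\E_U\|\Phi\|_F^2\;I .
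\end{equation}

To bound the variance we need a crude estimate of the derivative of $Z_t$. Let $A$ be skew-Hermitian with $\|A\|_F\le1$, and move $U$ along the curve $e^{\tau A}U$. For a matrix function $F$ of $\Pi$, put
\[
\nabla F=\frac{d}{d\tau}\Big|_{\tau=0}e^{-\tau A}F(e^{\tau A}\Pi e^{-\tau A})\,e^{\tau A}.
\]
Extend $\nabla$ to linear maps by the Leibniz rule. Then $\nabla\Pi=0$ and $\nabla\PT=0$, so $\nabla W_t\in T$. A map $\mathcal X$ that does not depend on $\Pi$ has
\[
(\nabla\mathcal X)H=\mathcal X[A,H]-[A,\mathcal XH].
\]
In particular $\|\nabla\cS_P\|\le4$ and $\|\nabla\cK\|\le CN$. Differentiating the recursion gives
\begin{equation}\label{eq:rec}
\nabla W_u=\cB_u\nabla W_{u-1}-\PT(\nabla\cR_u)Z_u-\PT\cR_u(\nabla\cK)W_{u-1}.
\end{equation}

Since $|s^*[A,Z_u]s|\le2\|As\|\|Z_us\|$, we have $\|\cR_u^{1/2}[A,Z_u]\|_F\le C\fl{Z_u}$. Also $\|\PT\cR_u^{1/2}\|^2\le5\fl\Pi^2$, and $\nabla\cK$ has its range in $T$. The last two terms of~\eqref{eq:rec} therefore have total Frobenius norm at most
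\[
C\Big(\fl\Pi\fl{Z_u}+\|\cR_uZ_u\|+N\fl\Pi^2\|W_{u-1}\|_F\Big)\lesssim N\mu^{3/2}\gamma_u ,
\]
where the left side does not depend on $A$. Unrolling~\eqref{eq:rec} gives
\[
\sup_A\|\nabla W_{t-1}\|_F\lesssim N\mu^{3/2}\sum_{u<t}\gamma_u\eta^{t-1-u}\le2N\mu^{3/2}\gamma_{t-1}.
\]
Since $\nabla Z_t=\cK\nabla W_{t-1}+(\nabla\cK)W_{t-1}$, we obtain
\[
J:=\sup_A\|\nabla Z_t\|_F\lesssim N\mu^{3/2}\gamma_{t-1}.
\]

The derivative of $\Phi$ along the curve is $(\nabla Z_t)U+AZ_tU$. Each of the $(Nr)^2$ entries of $\Gamma$ thus has directional derivatives at most $2\|Z_t\|_F(J+\|Z_t\|_F)$. Apply the variance bound in~\eqref{eq:BE} to every entry, and use~\eqref{eq:mean}:
\[
\E\|\widehat\Phi\|^2\le\frac{\E\|Z_t\|_F^2}r+\big(\E\|\Gamma-\E_U\Gamma\|_F^2\big)^{1/2}\le C\eta^{2t-2}+\frac{CN^2\mu^3}{\sqrt d}\,\eta^{t-1}\gamma_{t-1}\le C\gamma_t^2 .
\]
The last step uses $\eta^{t-1}\gamma_{t-1}\le\gamma_t^2/\eta$ and the fact that $N^2\mu^3/\sqrt d$ is negligible. By~\eqref{eq:L0} and Cauchy--Schwarz,
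\begin{equation}\label{eq:later}
\E\|\cL_0Z_t\|\le C\gamma_t\qquad(t\ge2).
\end{equation}

\paragraph{The probability of success.}
By~\eqref{eq:fluct}, \eqref{eq:L1} and~\eqref{eq:later}, the norms of all terms in~\eqref{eq:split} other than $\cL_0Z_1$ have total expectation at most
\[
C\big(\sqrt{nr/q}+\varepsilon\mu^{3/2}\big)n^{40}+Cn^{-20}\le Cn^{-20}.
\]
By Markov's inequality, their sum is at most $1/6$ except with probability $Cn^{-20}$. The map $\PTc$ does not increase the spectral norm, so~\eqref{eq:first} then gives $\|\PTc Y\|\le2/3$ on $\mathcal E$. Both conditions of Lemma~\ref{lem:cert} hold with probability at least $1-n^{-10}$, and the theorem is proved.

\section{Proof of Theorem~\ref{thm:worst}}\label{sec:worst}

For an arbitrary subspace there is no symmetry to use. Instead, each round of golfing will use an estimator tailored to the current residual. Its existence follows by duality from an inequality that tensorizes over the qubits.

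\begin{lemma}\label{lem:chi}
For every positive definite state $\sigma$ and every Hermitian $G$,
\[
\|G\|_F^2\le\lambda^n\,\E_b\sum_{s\in b}\frac{(s^*Gs)^2}{s^*\sigma s}.
\]
\end{lemma}
\begin{proof}
First let $n=1$. Write $G=\frac12(g_0I+\sum_bg_b\,b)$ and $\sigma=\frac12(I+\sum_ba_b\,b)$, where $b$ runs over $\mathsf X,\mathsf Y,\mathsf Z$ and $\sum_ba_b^2<1$. Define $e_b$ by $g_b=a_bg_0+(1-a_b^2)^{1/2}e_b$. The expectation in the lemma equals $g_0^2+\frac13\sum_be_b^2$.

Put $\beta=3/(2\lambda)<1$ and $K(x)=x/(1-\beta+\beta x)$. Cauchy--Schwarz gives
\[
g_b^2\le K(a_b^2)\,g_0^2+e_b^2/\beta .
\]
The function $K$ is concave and increasing, so $\sum_bK(a_b^2)\le3K(1/3)=\lambda/(\lambda-1)=2\lambda-1$. Hence
\[
\|G\|_F^2=\frac12\Big(g_0^2+\sum_bg_b^2\Big)\le\lambda\Big(g_0^2+\frac13\sum_be_b^2\Big).
\]

For general $n$, let $G_s$ and $\sigma_s$ be the compressions of $G$ and $\sigma$ by a vector $s$ of the first qubit. Expand $G$ in an orthonormal basis of Hermitian matrices on the other qubits. Apply the one-qubit inequality to each coefficient, using the first marginal of $\sigma$, and add. This gives
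\[
\|G\|_F^2\le\lambda\,\E_{b}\sum_{s\in b}\frac{\|G_s\|_F^2}{\tr\sigma_s},
\]
where $b$ is now a one-qubit setting. The induction hypothesis for $G_s$ and $\sigma_s/\tr\sigma_s$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:est}
For every Hermitian $W$ there are $Y_b\in\cA_b$ with $\E_bY_b=W$ and $\|\E_bY_b^2\|\le\lambda^n\|W\|_F^2$.
\end{lemma}
\begin{proof}
Fix a positive definite state $\sigma$, and give the families $(Y_b)$ the Euclidean norm $(\tr\sigma\,\E_bY_b^2)^{1/2}$. The adjoint of the map $(Y_b)\mapsto\E_bY_b$ sends $G$ to the family with diagonal entries $s^*Gs/s^*\sigma s$. By Lemma~\ref{lem:chi}, this adjoint is bounded below by $\lambda^{-n/2}$. So some family with mean $W$ has $\tr\sigma\,\E_bY_b^2\le\lambda^n\|W\|_F^2$.

The infimum over families obeys the same bound for singular $\sigma$, because $(1-\kappa)\sigma\preceq(1-\kappa)\sigma+\kappa I/d$ for small $\kappa>0$. The function $\tr\sigma\,\E_bY_b^2$ is convex in the family and linear in $\sigma$, and the states form a compact convex set. By the minimax theorem, the infimum of $\|\E_bY_b^2\|$ over families with mean $W$ is at most $\lambda^n\|W\|_F^2$. It is attained, since this function is coercive.
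\end{proof}

Now consider one round, applied to a nonzero $W\in T$. Put $\omega=\|W\|$ and $v=2r\lambda^n\omega^2$. Since $W$ has rank at most $2r$, Lemma~\ref{lem:est} gives $\|\E_bY_b^2\|\le v$.

Let $\widetilde Y_b$ be $Y_b$ with its eigenvalues of modulus greater than $\tau=16v/\omega$ set to zero. Such truncations are familiar from~\cite{Gross,CLS,Minsker}. The matrix $\widetilde Y_b$ still lies in $\cA_b$, and $\pm(Y_b-\widetilde Y_b)\preceq Y_b^2/\tau$. Hence $\|\E_b\widetilde Y_b-W\|\le\omega/16$. Let $\widehat W$ be the average of $\widetilde Y_b$ over a fresh batch of $q'$ settings. Theorem~\ref{thm:bern} with $M=2\tau$ gives
\[
\|\widehat W-W\|\le\omega/8
\]
except with probability $2d\exp(-q'/(Cr\lambda^n))$. In that case the new residual $\PT(W-\widehat W)$ has norm at most $\omega/4$, and $\|\PTc\widehat W\|\le\omega/8$.

Start from any $H\in T$ with $\|H\|\le1$, and run $\ell=2n+2$ rounds on independent batches. If all of them succeed, the sum $Y_H\in\cA$ of the corrections satisfies
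\[
\|\PT Y_H-H\|_F\le\sqrt d\,4^{-\ell}\le\frac1{16d},\qquad\|\PTc Y_H\|\le\frac18\sum_{t\ge0}4^{-t}=\frac16 .
\]
Do this for $H=\Pi$, and for each of the at most $d^2$ elements of an orthonormal basis of $T$, using the same batches. With $q'=Crn\lambda^n$, all rounds of all runs succeed with probability at least $1-2^{-n}$.

The matrix $Y_\Pi$ satisfies condition (ii) of Lemma~\ref{lem:cert}. For (i), let $G$ be orthogonal to $\cA$. For each basis element $H$, the identity $\langle Y_H,G\rangle=0$ gives
\[
|\langle H,G\rangle|\le\frac{\|\PT G\|_F}{16d}+\frac{\|\PTc G\|_*}6 .
\]
Summing squares yields $\|\PT G\|_F\le\frac1{16}\|\PT G\|_F+\frac d6\|\PTc G\|_*$, which implies (i). The construction used $\ell q'\le Crn^2\lambda^n$ settings. This proves the theorem.

Exponential growth cannot be avoided here. The example below extends the familiar difficulty of seeing the phase of a GHZ state with local measurements.

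\begin{proposition}\label{prop:lower}
Let $m$ settings be drawn from any joint distribution, and let $1\le r\le d$. Some state of rank at most $r$ is the unique solution of~\eqref{eq:sdp} with probability at most $2m(2/3)^n/r$.
\end{proposition}
\begin{proof}
Choose $j\le n-1$ with $r/2\le2^j\le r$. For a setting $a$, let $x_\pm$ be the tensor product of the $\pm1$ eigenvectors of $a_{j+1},\dots,a_n$. Put
\[
G_a=a_1\otimes\dots\otimes a_j\otimes(x_+x_-^*+x_-x_+^*).
\]
Its positive and negative parts, divided by $2^j$, are distinct states of rank $2^j$. They give the same data in the setting $b$ unless $b_i=a_i$ for all $i\le j$ and $b_i\ne a_i$ for all $i>j$. For fixed $b$ and uniform $a$, this event has probability $2^{-j}(2/3)^n$. Take a union bound over the $m$ settings, and then fix the best $a$.
\end{proof}

\section{Discussion and Conclusions}

Theorem~\ref{thm:main} has the correct dependence on $r$ and $d$ up to powers of $\log d$. Its constants are very poor. The proof takes $m=rn^{208}$ and needs large $n$, so it says nothing quantitative about present-day devices. The large exponent comes from Lemma~\ref{lem:flat}, which is applied to a polynomial whose degree grows by ten in each round. I expect the true power of $n$ to be small.

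The worst case is not settled. For uniform settings, the base of the exponential lies between $3/2$ and $1+1/\sqrt2$. Closing the gap will need a new idea, because the constant in Lemma~\ref{lem:chi} is sharp. Equality is approached on one qubit as the Bloch vector of $\sigma$ tends to $(1,1,1)/\sqrt3$, and the example tensorizes.

Both theorems concern exact outcome probabilities and one subspace at a time. Bounds on the number of copies of the state, and guarantees uniform over all states, are natural next questions. Lemma~\ref{lem:est} may help with the first. For any pure target state, it gives an unbiased estimator of the fidelity from a single Pauli setting and a single copy, with variance at most $\lambda^n$. The worst-case cost in the standard scheme of~\cite{FL} is of order $2^n$.

\appendix
\section{Two Calculations}

\begin{proof}{\bf of Lemma~\ref{lem:kernel}.}
The binomial average of $\exp(-(w-n/2)^2/(4n))$ is at least $1-(n/4)/(4n)=15/16$. So the normalizing factor in $\theta$ is at most $16/15$. The map $\cR_b$ has eigenvalue $d\,\theta(|Q|)$ on each $Q\prec b$ and vanishes on the other strings. This proves the first claim.

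By~\eqref{eq:dual}, $\cL=\sum_Pc_P\cC_P$ with
\[
c_P=\frac1d\sum_Q\theta(|Q|)\,3^{-|Q|}\chi(P,Q),
\]
and the normalization gives $c_I=1$. Let $j=|P|$. If $\theta(w)$ is replaced by $e^{\zeta(w-n/2)}$, the sum factors over the qubits and equals
\begin{equation}\label{eq:prod}
3^{-j}\cosh^{n-j}(\zeta/2)\,\Big(\tfrac32e^{-\zeta/2}-\tfrac12e^{\zeta/2}\Big)^j .
\end{equation}
Take $\zeta=\kappa+i\xi$ with $0\le\kappa\le1$. Then $|\cosh(\zeta/2)|\le e^{\kappa^2/8}$, and
\[
\Big|\tfrac32e^{-\zeta/2}-\tfrac12e^{\zeta/2}\Big|^2=\tfrac94e^{-\kappa}+\tfrac14e^{\kappa}-\tfrac32\cos\xi\le1-2\kappa+\tfrac32\kappa^2+\tfrac34\xi^2 .
\]
So~\eqref{eq:prod} has modulus at most $3^{-j}\exp(-\kappa j+\frac34n\kappa^2+\frac38n\xi^2)$.

Now let $\xi$ be a centered Gaussian variable of variance $1/(2n)$. For real $x$,
\[
e^{-x^2/(4n)}=e^{n\kappa^2}\,\E\big[e^{2in\kappa\xi}e^{(\kappa+i\xi)x}\big],\qquad\E e^{3n\xi^2/8}=\sqrt{8/5}.
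\]
Therefore $|c_P|\le\frac{16}{15}\sqrt{8/5}\;3^{-j}\exp(-\kappa j+\frac74n\kappa^2)$. Choosing $\kappa=2j/(7n)$ completes the proof.
\end{proof}

Finally, here is the standard eigenvalue bound used in Lemma~\ref{lem:flat}. Let $(A_a)$ be an orthonormal basis of $\mathfrak{su}(d)$. A polynomial of degree at most $D$ on $SU(d)$ is a sum of matrix coefficients of tensor products of at most $D$ copies of the defining representation and its conjugate. On such a product, $-\Delta$ acts as the Casimir operator.

The Casimir operator has at most $D$ one-factor terms, each equal to $-\sum_aA_a^2=(d-1/d)I$. It also has at most $D(D-1)$ two-factor terms. For two like factors, the term is the swap operator minus $I/d$. For two unlike factors, it is $I/d$ minus a positive semidefinite operator. In both cases it is at most $I$. Hence every eigenvalue is at most $Dd+D^2$.

\end{document}
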